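\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\vn}{\mathfrak v_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\uw}{\underline w}
\newcommand{\ow}{\overline w}
\DeclareMathOperator{\tr}{tr}
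\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Exact surface Lifshits tails]{Exact surface Lifshits tails in constant magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_\omega=H_\perp\otimes I+I\otimes H_\parallel+V_\omega$, where $H_\perp$ is the Schr\"odinger operator on $\R^d$ with a constant magnetic field of any rank, and $V_\omega\ge0$ is a random surface potential. Near certain simple band edges, Kirsch and Raikov compared the integrated density of surface states of $H_\omega$ with the integrated density of states of a reduced operator, and deduced Lifshits exponents.

We extend the comparison to degenerate edges and higher Landau levels, without a smallness condition on $V_\omega$. For alloy-type potentials we then find the asymptotics of the logarithm of the tail, with the exact constant. This covers super-Gaussian, Gaussian and stretched exponential decay of the single-site potential and, for non-zero fields, every integrable power-like decay. As an application we prove two formulas conjectured by Leschke and Warzel for Poisson impurities in a three-dimensional magnetic field.
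\end{abstract}
\maketitle

\section{Introduction}

Near an edge of the spectrum of a random Schr\"odinger operator, the integrated density of states (IDS) $\cN$ is governed by rare configurations and is very small. Such a \emph{Lifshits tail} (see \cite{pf,kme}) can be described at two levels of precision. The coarse description concerns $\ln|\ln\cN|$ and gives the Lifshits exponent. The fine one concerns $\ln\cN$ itself, including the constant. Without magnetic field, the fine asymptotics for short-range Poisson potentials goes back to Donsker and Varadhan \cite{dv}. For alloy-type potentials, Kaleta and Pietruska-Pa{\l}uba \cite{kp1,kp2} found the constant when the law of the couplings has an atom at zero, and the order of $\ln\cN$ for many other laws.

In a constant magnetic field $b>0$ in the plane, the fine asymptotics of the Poisson model is known for power-like, stretched exponential, Gaussian and faster decay \cite{bhkl,e1,hlw,e2}. For the alloy-type model, Klopp and Raikov \cite{klr} and Klopp \cite{kl} obtained the coarse asymptotics near the Landau levels. In three dimensions, slowly decaying Poisson potentials were treated in \cite{w,hkw}. For short-range impurities of concentration $\varrho$, Leschke and Warzel \cite[(14)]{lw} conjectured that at distance $\lambda$ from the bottom of the spectrum
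\begin{equation}\label{lw}
\ln\cN(\lambda)\sim-\frac{2\pi^2\varrho}{b}\,\lambda^{-1/2}|\ln\lambda|,\qquad\lambda\downarrow0,
\end{equation}
and they proposed a similar formula for Gaussian decay. As reported in \cite{lw}, the lower bound in \eqref{lw} is proved in \cite{w}, while the upper bound there misses the logarithm. We know of no later proof.

Surface potentials lead to operators
$$
H_\omega=H_\perp\otimes I+I\otimes H_\parallel+V_\omega,\qquad
V_\omega(x,y)=\sum_{\xi\in\Z^d}\lambda_\xi(\omega)v(x-\xi,y),
$$
which are ergodic in $x\in\R^d$ only. Below $\cE:=\inf\sigma_{\rm ess}(H_\parallel)$, the role of the IDS is played by the integrated density of surface states (IDSS) $\nu_V$, see \cite{ekss}. Its non-magnetic Lifshits tails were studied in \cite{kw,sh}. Kirsch and Raikov \cite[Theorems 4.4, 4.5]{kr} allowed a constant magnetic field in $H_\perp$ and bounded $\nu_V$ by the IDS of a reduced operator near a simple eigenvalue $E_j$ of $H_\parallel$. For $j\ge2$ they assumed that the higher Landau levels produce no spectrum below $\cE$, and that $\sup V_\omega<E_j-E_{j-1}$. From this they derived coarse asymptotics for $d=2$ and for vanishing field.

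We remove these restrictions (Theorem \ref{tred}) and replace the coarse asymptotics by the fine one (Theorems \ref{tmain} and \ref{tpow}). Here is a typical case. Let the field have rank $2m$ and frequencies $b_1,\dots,b_m$, and put $n=d-2m$. Let the law of $\lambda_0$ have support $[0,E_0]$, with $\PP(\lambda_0\le E)\asymp E^\kappa$ as $E\downarrow0$, as in \cite{kr}. Let $v$ be non-degenerate and decay in $x$ faster than any Gaussian. Then at \emph{every} lower band edge $E_*<\cE$,
\begin{equation}\label{typical}
\ln\big(\nu_V(E_*+\lambda)-\nu_V(E_*)\big)\sim
-\frac{\kappa\,(2\pi)^m\,\vn}{(m+1)!\,b_1\cdots b_m}\,\lambda^{-n/2}|\ln\lambda|^{m+1}.
\end{equation}
Here $\vn$ is the volume of the ball in $\R^n$ whose lowest Dirichlet eigenvalue is $1$; thus $\vn=\pi$ for $n=1$, and we set $\mathfrak v_0=1$. The results include bulk operators, and they imply both conjectures of \cite{lw} (Corollary \ref{cpoi}). We do not treat upper band edges, or non-magnetic operators with decay $|x|^{-\varkappa}$, $\varkappa\le d+2$.

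The main step is the upper bound for rapid decay. After rescaling by $|\ln\lambda|^{1/2}$, the logarithm of the density of a low-energy state is plurisubharmonic up to a quadratic term. Such functions form a compact family, so finitely many shapes of the optimal fluctuation suffice. Talenti's inequality gives a sharp lower bound for their volume.

Several ingredients have precedents. The projection argument in Section \ref{s4} follows \cite{kr,klr}. Local inequalities on a Landau level, of the type \eqref{good} but without sharp constants, appear in \cite{chkr,kl}. The torsion function and isoperimetry are central in Erd\H os's work \cite{e1,e2}. Sharp level-set bounds in Fock space were derived from subharmonicity by Nicola and Tilli \cite{nt}.

Section \ref{s2} fixes the model. In Section \ref{s3} we write the IDSS as a trace per unit volume, and in Section \ref{s4} we estimate it by a reduced operator. Sections \ref{s5} and \ref{s6} deal with rapid and power-like decay. Section \ref{s7} contains applications.

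\section{Setting of the problem}\label{s2}

Let $B$ be a real antisymmetric $d\times d$ matrix with non-zero eigenvalues $\pm ib_1,\dots,\pm ib_m$, $b_k>0$, and let $n=d-2m$. Put $A(x)=-\frac12Bx$ and $H_\perp=(i\nabla+A)^2-\sum_kb_k$. In suitable Cartesian coordinates $x=(z,\eta)\in\C^m\times\R^n$,
$$
H_\perp=\sum_{k=1}^ma_k^*a_k-\Delta_\eta,\qquad a_k=2\frac{\partial}{\partial\bar z_k}+\frac{b_kz_k}{2}.
$$
A space of dimension zero is a point of measure one. The lattice $\Z^d$ need not be aligned with these coordinates; we write its points as $\xi=(\xi',\xi'')\in\C^m\times\R^n$.

Let $\phi_B(z)=\frac12\sum_kb_k|z_k|^2$. The lowest Landau level $\cF$ consists of the $g\in L^2(\C^m)$ for which $ge^{\phi_B/2}$ is entire. For $\alpha\in\Z_+^m$, the operator $(a^*)^\alpha$ is a multiple of an isometry on $\cF$. The spaces $(a^*)^\alpha\cF$ form an orthogonal decomposition of $L^2(\C^m)$, and $\sum a_k^*a_k=2\alpha\cdot b$ on $(a^*)^\alpha\cF$. The magnetic translations $\tau_\xi$, $\xi\in\R^d$, are translations multiplied by phases. They commute with $a_k$, $a_k^*$ and $\nabla_\eta$.

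Let $H_\parallel$ be self-adjoint in a separable Hilbert space $\cH_\parallel$, with
$$
-\infty<\inf\sigma(H_\parallel)<\cE:=\inf\sigma_{\rm ess}(H_\parallel)\le\infty .
$$
Let $E_1\le E_2\le\dots$ be its eigenvalues below $\cE$, with orthonormal eigenvectors $\psi_j$. In $L^2(\R^d;\cH_\parallel)$ consider
$$
H_0=H_\perp\otimes I+I\otimes H_\parallel,\qquad H_\omega=H_0+V_\omega .
$$
The choice $\cH_\parallel=\C$, $H_\parallel=0$ will be called the \emph{scalar case}. As in \cite{kr}, we always assume:

\smallskip
\noindent{\bf H}: $V_\omega(x)$ is a jointly weakly measurable family of operators in $\cH_\parallel$ with $0\le V_\omega(x)\le M<\infty$. Moreover, $V_\omega(x-\xi)=V_{\mathcal T_\xi\omega}(x)$ for an ergodic group of measure preserving maps $\mathcal T_\xi$, indexed by $\Z^d$ or $\R^d$.
\smallskip

Let $C_L=(-L/2,L/2)^d$, and let $N_L(E)$ be the number of eigenvalues less than $E<\cE$ of the Dirichlet restriction of $H_\omega$ to $x\in C_L$. By \cite[Theorem 3.2 and its proof]{kr}, there is a non-random, non-decreasing, left-continuous function $\nu_V$ such that almost surely $L^{-d}N_L(E)\to\nu_V(E)$ at its continuity points. Moreover, $L^{-d}N_L(E)$ has a non-random bound independent of $L$. The function $\nu_V$ is the IDSS. It decreases when $V$ increases; in particular $\nu_V\le\nu_0$, where $\nu_0$ corresponds to $V=0$.

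\begin{defi}
An energy $E_*<\cE$ is an \emph{admissible edge} in either of the following cases:

(a) $E_*=E_1$; we then put $\Gamma_-=\infty$;

(b) $n=0$, $E_*\in\sigma(H_0)\setminus\{E_1\}$, and $\nu_V(E_*-\Gamma_-)=\nu_0(E_*)$ for some $\Gamma_->0$.
\end{defi}

Condition (b) says that the states of $H_0$ below $E_*$ stay below $E_*-\Gamma_-$. Proposition \ref{pedge} gives criteria for it. Fix an admissible edge, and put
$$
\cD(\lambda)=\nu_V(E_*+\lambda)-\nu_V(E_*),\qquad
\cI=\{(j,\alpha):E_j+2\alpha\cdot b=E_*\}.
$$
The set $\cI$ is finite. Let $P_-$, $P$, $P_+$ be the spectral projections of $H_0':=\sum a_k^*a_k+H_\parallel$ for $(-\infty,E_*)$, $\{E_*\}$, $(E_*,\infty)$. Fix a finite $\Gamma_+>0$ such that $H_0'$ has no spectrum in $(E_*,E_*+\Gamma_+)$. Then $E_*+\Gamma_+\le\cE$.

We say that $V_\omega$ is of \emph{alloy type} if $V_\omega(x)=\sum_{\xi\in\Z^d}\lambda_\xi(\omega)v(x-\xi)$, where:

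\smallskip
\noindent{\bf A$_1$}: The operators $v(x)$ satisfy $0\le v(x)\le C\langle x\rangle^{-\varkappa_0}$ with some $\varkappa_0>d$; here $\langle x\rangle=(1+|x|^2)^{1/2}$.

\noindent{\bf A$_2$}: The $\lambda_\xi\ge0$ are bounded i.i.d.\ random variables, not identically zero. The function $\Phi(t):=-\ln\PP(\lambda_0\le e^{-t})$ is finite, and there is $\gamma\ge0$ such that $\Phi(st)/\Phi(t)\to s^\gamma$ as $t\to\infty$, for all $s>0$.
\smallskip

If $\PP(\lambda_0\le E)\asymp E^\kappa$, then $\Phi(t)\sim\kappa t$ and $\gamma=1$. If $\PP(\lambda_0=0)=p>0$, then $\Phi(t)\to|\ln p|$ and $\gamma=0$. In general $\Phi$ is non-decreasing, the convergence in {\bf A$_2$} is locally uniform, and $0<c\le\Phi(t)\le Ct^{\gamma+1}$ for large $t$.

Let $\Pi$ be the projection in $\cH_\parallel$ onto the span of the $\psi_j$ occurring in $\cI$. Denote by $\uw(x)$ and $\ow(x)$ the least and the greatest eigenvalue of the finite matrix $\Pi v(x)\Pi$. If only one $\psi_j$ occurs, both equal the function $w_j(x)=\langle v(x)\psi_j,\psi_j\rangle$ of \cite{kr}.

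Constants $c,C>0$ never depend on $\lambda$ or $\omega$. We put $(s)_+^\gamma=s^\gamma$ for $s>0$ and $(s)_+^\gamma=0$ for $s\le0$, also when $\gamma=0$. Lattice sums over regions that grow in all directions are evaluated as Riemann sums, by attaching to each site its unit cell. The results are uniform in the position of the lattice.

\section{The IDSS as a trace per unit volume}\label{s3}

A uniformly bounded measurable family of operators $K=K_\omega$ is \emph{covariant} if $\tau_\xi K_\omega\tau_\xi^*=K_{\mathcal T_\xi\omega}$ for $\xi\in\Z^d$. For $K\ge0$ put $\tr K=\EE\,{\rm Tr}(\one_{C_1}K\one_{C_1})$. Then $\tr K=0$ only if $K=0$ almost surely. For any covariant $K$,
$$
\tr K^*K=\sum_\xi\EE\|\one_{C_1+\xi}K\one_{C_1}\|_{\rm HS}^2=\tr KK^*.
$$
The same applies to families covariant under a sublattice, if we use one of its cells and divide by the volume of that cell. The next lemma is a standard form of the mini-max principle.

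\begin{lemma}\label{lmm}
Let $\chi,\chi_1,\dots,\chi_k$ be covariant orthogonal projections.

{\rm(i)} If $K\ge0$ is covariant and $\chi\le\chi K\chi$, then $\tr\chi\le\tr K$.

{\rm(ii)} If $\Ran\chi\cap\bigcap_i\Ker\chi_i=\{0\}$ almost surely, then $\tr\chi\le\sum_i\tr\chi_i$.
\end{lemma}

\begin{proof}
(i) We have $\tr\chi K\chi=\tr K^{1/2}\chi K^{1/2}\le\tr K$.

(ii) Let $k=1$. The partial isometry $J$ in the polar decomposition of $\chi_1\chi$ is covariant, with $J^*J=\chi$ and $JJ^*\le\chi_1$. For $k>1$, apply induction to the projection $\chi'$ onto $\Ran\chi\cap\Ker\chi_k$, and the case $k=1$ to $\chi-\chi'$.
\end{proof}

\begin{pr}\label{pps}
For $E<\cE$ we have $\nu_V(E)=\tr\one_{(-\infty,E)}(H_\omega)$.
\end{pr}

\begin{proof}
Denote the right-hand side by $\tilde\nu(E)$, and let $L$ be a large integer. Take the direct sum of the Dirichlet spectral projections below $E$ in the cubes $C_L+L\zeta$, $\zeta\in\Z^d$. On its range, the quadratic form of $H_\omega-E$ is negative definite. Lemma \ref{lmm}(ii) gives $L^{-d}\,\EE N_L(E)\le\tilde\nu(E)$.

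Conversely, take smooth functions $\theta_\zeta=\theta(\cdot-L\zeta)$, supported in the cubes $C_{L+\sqrt L}+L\zeta$, with $\sum\theta_\zeta^2=1$ and $\sum|\nabla\theta_\zeta|^2\le C/L$. Let $X_\zeta$ be the Dirichlet spectral subspace below $E$ in the corresponding cube. If $f$ is orthogonal to all $\theta_\zeta X_\zeta$, the IMS formula gives $\langle H_\omega f,f\rangle\ge(E-C/L)\|f\|^2$. Group the $\zeta$ into $2^d$ classes modulo $2$. Within a class the cubes are disjoint, and the projection onto $\bigoplus\theta_\zeta X_\zeta$ has trace at most $(2L)^{-d}\,\EE N_{L+\sqrt L}(E)$. Hence
$$
\tilde\nu(E-C/L)\le L^{-d}\,\EE N_{L+\sqrt L}(E).
$$
Let $L\to\infty$ at continuity points of $\nu_V$, and use the left continuity of both functions.
\end{proof}

In particular, $\nu_V(E_*)=\nu_0(E_*)=\tr P_-$ at an admissible edge, and almost surely $H_\omega$ has no spectrum in $(E_*-\Gamma_-,E_*)$.

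\section{Estimates of the IDSS}\label{s4}

The \emph{reduced operator} is $T_V=-\Delta_\eta+PV_\omega P$, acting in $\Ran P$. Its IDS is $\cN^*_V(\lambda)=\tr\big(\one_{(-\infty,\lambda)}(T_V)P\big)$.

\begin{theorem}\label{tred}
Assume {\bf H}, and let $E_*$ be an admissible edge. Let $s_1\in(0,1)$ and $s_2=1+2M/\Gamma_-$. Then
$$
\cN^*_{s_2V}(\lambda)\le\nu_V(E_*+\lambda)-\nu_V(E_*)\le\cN^*_{s_1V}(\lambda)
$$
for $0<\lambda<\min\{\Gamma_-,\,\Gamma_+-s_1M/(1-s_1)\}$.
\end{theorem}

The range of $\lambda$ is non-empty for small $s_1$, whatever the size of $M$.

\begin{proof}
Put $X=H_\omega-E_*$. Let $f\in\Ran\one_{(-\infty,\lambda)}(X)$ be such that $P_-f=0$ and $\one_{(-\infty,\lambda)}(T_{s_1V})Pf=0$. By convexity,
$$
\langle V_\omega f,f\rangle\ge s_1\langle V_\omega Pf,Pf\rangle-\frac{s_1M}{1-s_1}\|P_+f\|^2 .
$$
Therefore
$$
\langle Xf,f\rangle\ge\langle T_{s_1V}Pf,Pf\rangle+\Big(\Gamma_+-\frac{s_1M}{1-s_1}\Big)\|P_+f\|^2\ge\lambda\|f\|^2,
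$$
so $f=0$. Lemma \ref{lmm}(ii) gives $\nu_V(E_*+\lambda)\le\tr P_-+\cN^*_{s_1V}(\lambda)$, which is the upper bound.

Since $X$ has no spectrum in $(-\Gamma_-,0)$, we have $|X|\le X+2X^2/\Gamma_-$; for $E_*=E_1$ this means $|X|=X$. If $\Gamma_-<\infty$, then $n=0$ and $Xf=V_\omega f$ on $\Ran P$. Thus, for $f\in\Ran P$ in the form domain,
\begin{equation}\label{qf}
\langle|X|f,f\rangle\le\mathfrak q_\omega(f):=\|\nabla_\eta f\|^2+\langle V_\omega f,f\rangle+\frac{2}{\Gamma_-}\|V_\omega f\|^2\le\langle T_{s_2V}f,f\rangle .
\end{equation}
Hence $\one_{(-\lambda,\lambda)}(X)$ annihilates no non-zero element of $\Ran\one_{(-\infty,\lambda)}(T_{s_2V})$. Its trace is $\cD(\lambda)$, and Lemma \ref{lmm}(ii) gives the lower bound.
\end{proof}

Let $\Sigma$ be the almost sure spectrum of $H_\omega$. A point $E_*\in\Sigma$ is a \emph{lower band edge} if $(E_*-2\Gamma,E_*)\cap\Sigma=\emptyset$ for some $\Gamma>0$.

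\begin{pr}\label{pedge}
{\rm(i)} If $n=0$, $E_*\in\sigma(H_0)\cap(-\infty,\cE)$, and $\sigma(H_0)\cap[E_*-M,E_*)=\emptyset$, then $E_*$ is admissible.

{\rm(ii)} If $V_\omega$ is of alloy type and the law of $\lambda_0$ has support $[0,E_0]$, then every lower band edge below $\cE$ is admissible.
\end{pr}

\begin{proof}
Part (i) follows from $\nu_0(\cdot-M)\le\nu_V\le\nu_0$.

(ii) Almost surely the shifts of $(\lambda_\xi)$ are dense in $[0,E_0]^{\Z^d}$. So for each $s\in[0,1]$, the operator $H_0+sV_\omega$ is a strong resolvent limit of operators unitarily equivalent to $H_\omega$. Its spectrum therefore lies in $\Sigma$. If $n\ge1$, then $\Sigma=\sigma(H_0)=[E_1,\infty)$, and we are done.

Let $n=0$. The projections $\one_{(-\infty,E_*-\Gamma)}(H_0+sV_\omega)$ are norm continuous in $s$, uniformly in $\omega$. By Lemma \ref{lmm}(ii), projections at distance less than $1$ have equal traces. Hence $\nu_V(E_*-\Gamma)=\nu_0(E_*-\Gamma)=\nu_0(E_*)$. If $E_*$ were not in $\sigma(H_0)$, we would have $\nu_V(E_*+\lambda)\le\nu_0(E_*+\lambda)=\nu_V(E_*-\Gamma)$ for small $\lambda$. This contradicts $E_*\in\Sigma$.
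\end{proof}

The next two lemmas turn these bounds into probabilities. From now on $\lambda$ is small, and
$$
L=\lambda^{-1/2},\qquad t=|\ln\lambda| .
$$
Fix $(j,\alpha)\in\cI$. Let $\varphi$ be the normalized multiple of $(a^*)^\alpha e^{-\phi_B/2}$; it is a polynomial times $e^{-\phi_B/2}$. For a real, compactly supported $h\in{\rm H}^1(\R^n)$ with $\|h\|=1$, put
\begin{equation}\label{trial}
f_h(x)=\varphi(z)L^{-n/2}h(\eta/L)\psi_j .
\end{equation}
For $n=0$ we take $h=1$. We have $f_h\in\Ran P$ and $\|\nabla_\eta f_h\|^2=\lambda\|\nabla h\|^2$. For an alloy-type potential,
\begin{equation}\label{pxi}
\langle V_\omega f_h,f_h\rangle\le\sum_\xi\lambda_\xi p_\xi,\qquad p_\xi:=\int\ow(x-\xi)\|f_h(x)\|^2dx .
\end{equation}

\begin{lemma}\label{llow}
For $\delta\in(0,1)$ we have $\cD(\lambda)\ge c\,\delta L^{-n}\,\PP\big(\mathfrak q_\omega(f_h)\le(1-\delta)\lambda\big)$, where $c$ depends on $h$.
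\end{lemma}

\begin{proof}
Let $\chi=\one_{(-\lambda,\lambda)}(X)$. On the event in question, \eqref{qf} and Chebyshev's inequality give $\|\chi f_h\|^2\ge\delta$. On the other hand, Minkowski's inequality and covariance give
$$
\big(\EE\|\chi f_h\|^2\big)^{1/2}\le(\tr\chi)^{1/2}\sum_\xi\|\one_{C_1+\xi}f_h\|\le C\,\cD(\lambda)^{1/2}L^{n/2}. \qedhere
$$
\end{proof}

\begin{lemma}\label{lup}
Let $\delta>0$. There are $K,C$, depending only on $\delta$ and $P$, such that the following holds for small $\lambda$. Let $Y_\omega\ge0$ be a bounded covariant scalar potential, and $\chi\le P$ a covariant projection, with
$$
\|\nabla_\eta f\|^2+\langle Y_\omega f,f\rangle\le\lambda\|f\|^2,\qquad f\in\Ran\chi .
$$
Let $\mathsf e(z,\eta)$ be the lowest Dirichlet eigenvalue of $-\Delta+Y_\omega(z,\cdot)$ in the cube of $\R^n$ with center $\eta$ and side $KL$; for $n=0$ put $\mathsf e=Y_\omega$. Then
$$
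\tr\chi\le C\sup_x\PP\big(\mathsf e(x)<(1+\delta)\lambda\big).
$$
\end{lemma}

\begin{proof}
For $K$ large there is a real $\theta\in C_0^\infty((-KL/2,KL/2)^n)$ with $\|\theta\|=1$ and $\|\nabla\theta\|^2\le\delta\lambda/2$. We have
$$
\int\|\nabla_\eta(\theta(\cdot-\zeta)f)\|^2d\zeta=\|\nabla_\eta f\|^2+\|\nabla\theta\|^2\|f\|^2 .
$$
So, for $f\in\Ran\chi$,
$$
\iint\mathsf e(z,\zeta)\,\|\theta(\cdot-\zeta)f(z,\cdot)\|^2\,dz\,d\zeta\le(1+\delta/2)\lambda\|f\|^2 .
$$
By Chebyshev's inequality, $\langle\Theta f,f\rangle\ge c\|f\|^2$ with $c=\delta/(2+2\delta)$, where
$$
\Theta(z,\eta)=\int\theta(\eta-\zeta)^2\,\one_{\{\mathsf e(z,\zeta)<(1+\delta)\lambda\}}\,d\zeta\in[0,1].
$$
Let $P_1=P\one_{[0,1]}(-\Delta_\eta)$. Then $\|f-P_1f\|^2\le\lambda\|f\|^2$, so $\langle\Theta P_1f,P_1f\rangle\ge\frac c4\|f\|^2$ for small $\lambda$. Lemma \ref{lmm}(i) gives
$$
\tfrac c4\tr\chi\le\tr(\Theta^{1/2}P_1\Theta^{1/2})=C\int_{C_1}\EE\,\Theta(x)\,dx,
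$$
because the kernel of $P_1$ has a constant finite trace on the diagonal.
\end{proof}

\section{Lifshits tails for rapidly decaying single-site potentials}\label{s5}

Let $\beta\in(0,2]$ and $\mu\in(0,\infty)$, or let $(\beta,\mu)=(2,\infty)$. The last case includes compact support. Define
$$
\phi(z)=\begin{cases}\mu|z|^\beta&\text{if }\beta<2,\\[2pt]
\displaystyle\sum_{k=1}^m\Big(\frac2{b_k}+\frac1\mu\Big)^{-1}|z_k|^2&\text{if }\beta=2,\end{cases}
\qquad I=\int_{\C^m}(1-\phi(z))_+^\gamma\,dz,
$$
and
$$
\cR(\lambda)=\lambda^{-n/2}\,|\ln\lambda|^{2m/\beta}\,\Phi(|\ln\lambda|).
$$

\begin{theorem}\label{tmain}
Let $V_\omega$ be of alloy type, and let $E_*$ be an admissible edge.

{\rm(i)} Assume that $\uw$ has a positive lower bound on some ball, and that $\liminf_{|x|\to\infty}|x|^{-\beta}\ln\uw(x)\ge-\mu$. Then
$$
\limsup_{\lambda\downarrow0}\frac{\ln\cD(\lambda)}{\cR(\lambda)}\le-\vn I .
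$$

{\rm(ii)} Assume that $\limsup_{|x|\to\infty}|x|^{-\beta}\ln\ow(x)\le-\mu$. If $m=0$, it is enough to assume $\ow(x)=o(|x|^{-d-2})$. Then
$$
\liminf_{\lambda\downarrow0}\frac{\ln\cD(\lambda)}{\cR(\lambda)}\ge-\vn I .
$$
Under both assumptions, $\ln\big(\nu_V(E_*+\lambda)-\nu_V(E_*)\big)\sim-\vn I\,\cR(\lambda)$.
\end{theorem}

The constant $I$ is continuous in $\mu$, including at $(2,\infty)$, so $\mu$ may be changed slightly in the proofs. For $\beta=2$ and $\mu<\infty$, completing the square gives
\begin{equation}\label{square}
\mu|z-z'|^2+\phi_B(z')=\phi(z)+\sum_k\Big(\mu+\frac{b_k}2\Big)|z_k'-\vartheta_kz_k|^2,\quad\vartheta_k=\frac{\mu}{\mu+b_k/2}.
\end{equation}

\subsection{The lower bound}
We may assume that $\mu<\infty$ and $\ow(x)\le Ce^{-\mu|x|^\beta}$. Fix a small $\delta>0$. Choose a ball $\mathcal O\subset\R^n$ and a real $h\in C_0^\infty(\mathcal O)$ with $\|h\|=1$ and $\|\nabla h\|^2\le1-2\delta$. This can be done with $|\mathcal O|\to\vn$ as $\delta\to0$.

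For $\delta'\in(0,1)$ we have $|x|^\beta\ge(1-\delta')|z|^\beta+\delta'|\eta|^\beta$. Moreover,
$$
\mu|z-\xi'|^\beta+\phi_B(z)\ge(1-\delta')\phi(\xi')-C_{\delta'}.
$$
This follows from \eqref{square} if $\beta=2$, and from the quadratic growth of $\phi_B$ if $\beta<2$. Hence the numbers in \eqref{pxi} satisfy
$$
p_\xi\le CL^{-n}\exp\big(-(1-\delta)\phi(\xi')-c\,\dist(\xi'',L\mathcal O)^\beta\big).
$$
Let $S$ be the set of sites with $(1-\delta)\phi(\xi')<(1+\delta)t$ and $\dist(\xi'',L\mathcal O)<\delta L$. Then $\sum_{\xi\notin S}p_\xi=o(\lambda)$. If $m=0$, both this relation and $p_\xi\le CL^{-n}$ follow already from $\ow=o(|x|^{-d-2})$. By Markov's inequality,
$$
\sum_{\xi\notin S}\lambda_\xi p_\xi\le2\,\EE\lambda_0\sum_{\xi\notin S}p_\xi=o(\lambda)
$$
with probability at least $1/2$. Consider also the independent event
$$
\lambda_\xi\le\exp\big(-(1+\delta)t+(1-\delta)\phi(\xi')\big)\quad\text{for all }\xi\in S .
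$$
On it, $\sum_S\lambda_\xi p_\xi\le C\lambda^{1+\delta}L^{-n}\#S=o(\lambda)$. On both events, \eqref{qf} gives $\mathfrak q_\omega(f_h)\le(1-\delta)\lambda$. Minus the logarithm of the probability of the second event is
$$
\sum_{\xi\in S}\Phi\big((1+\delta)t-(1-\delta)\phi(\xi')\big)\sim\cR(\lambda)\,|\mathcal O_\delta|\int\big(1+\delta-(1-\delta)\phi\big)_+^\gamma\,dz,
$$
where $\mathcal O_\delta$ is the $\delta$-neighborhood of $\mathcal O$. Apply Lemma \ref{llow} and let $\delta\to0$. This proves part (ii).

\subsection{Two lemmas}
The first lemma reduces every edge to the bottom of the spectrum in the scalar case. We write $\cN^0_W$ for $\cN^*_W$ in the scalar case with $E_*=0$. There $\Ran P=\cF\otimes L^2(\R^n)$.

\begin{lemma}\label{lscalar}
Let $r,s>0$, and let $w_0$ be a measurable function with $0\le w_0(x)\le\uw(x')$ whenever $|x-x'|<r$. Put $W_\omega=\sum_\xi\lambda_\xi w_0(\cdot-\xi)$. Then $\cN^*_{sV}(\lambda)\le\#\cI\cdot\cN^0_{cW}(\lambda)$ for some $c>0$.
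\end{lemma}

\begin{proof}
Write $f\in\Ran P$ as $f=\sum_{\cI}J_{j,\alpha}g_{j,\alpha}$, where $g_{j,\alpha}\in\cF\otimes L^2(\R^n)$ and the maps $J_{j,\alpha}g=c_\alpha(a^*)^\alpha g\,\psi_j$ are isometries with orthogonal ranges. We claim that
\begin{equation}\label{transfer}
\sum_{\cI}\int W_\omega|g_{j,\alpha}|^2\,dx\le C\langle V_\omega f,f\rangle .
\end{equation}
If $n\ge1$, only $\alpha=0$ occurs. Then $\sum|g_{j,\alpha}(x)|^2=\|f(x)\|^2$, and \eqref{transfer} is clear.

Let $n=0$. The function $f_j=\langle f(\cdot),\psi_j\rangle$ solves $H_\perp f_j=(E_*-E_j)f_j$. The operator $a^\alpha$ annihilates $(a^*)^{\alpha'}\cF$ unless $\alpha'\ge\alpha$ componentwise. If also $\alpha'\cdot b=\alpha\cdot b$, then $\alpha'=\alpha$. So $g_{j,\alpha}$ is a fixed multiple of $a^\alpha f_j$. Interior elliptic estimates at the origin and magnetic translations give
$$
|g_{j,\alpha}(x)|^2\le C\int_{|x'-x|<r}\|f(x')\|^2dx' .
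$$
Multiplying by $W_\omega(x)$ and integrating, we obtain \eqref{transfer}.

Thus $T_{sV}$ dominates the direct sum of $\#\cI$ copies of the scalar operator $T_{cW}$. The $J_{j,\alpha}$ commute with the magnetic translations and so preserve traces. It remains to apply Lemma \ref{lmm}(ii).
\end{proof}

The second lemma uses two classical results.

\emph{Compactness} \cite[Theorem 3.2.12]{h}: a sequence of subharmonic functions on a connected open set, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$.

\emph{Talenti's inequality} \cite{t}: if $G\subset\R^k$ is a bounded open set with the volume of a ball of radius $R$, then the solution $T\in{\rm H}^1_0(G)$ of $-\Delta T=1$ satisfies $T\le R^2/(2k)$.

Let $\beta=2$, $K>3$ and $D_K=\{\phi<K\}$. Let $\cU_K$ be the set of functions $u:D_{2K}\to[-\infty,0]$ such that $u+\phi$ is plurisubharmonic and $u(0)\ge-1/K$.

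\begin{lemma}\label{lpsh}
The set $\cU_K$ is relatively compact in $L^1(D_K)$. For $u\in\cU_K$,
\begin{equation}\label{IK}
\int_{D_K}(1+u-2/K)_+^\gamma\,dz\ge I_K:=\int\big(1-3/K-(1+1/K)\phi\big)_+^\gamma\,dz .
\end{equation}
Moreover, $I_K\to I$ as $K\to\infty$.
\end{lemma}

\begin{proof}
For $m=0$ the lemma is trivial. Let $m\ge1$. After a complex linear change of variables, $\phi=|z|^2$. Compactness follows from the quoted theorem, since $u(0)\ge-1/K$ excludes the first alternative.

Let $u_\eps+\phi$ be the standard radial mollification of $u+\phi$. Then $u_\eps\downarrow u$ as $\eps\downarrow0$. On $\overline{D_K}$ we have $u_\eps\le C\eps^2$ and $-\Delta u_\eps\le4m$. Fix $s\in(1/K,1)$. For small $\eps$, the function $u_\eps-\phi/K+s$ is negative on $\partial D_K$, and is at least $s-1/K$ at the origin. Let $G$ be the subset of $D_K$ on which it is positive. The function vanishes on $\partial G$, and its Laplacian is at least $-4m(1+1/K)$. By the maximum principle and Talenti's inequality,
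$$
s-1/K\le(1+1/K)R^2,
$$
where $R$ is the radius of a ball of volume $|G|$. Since $G\subset\{u_\eps>-s\}$, letting $\eps\downarrow0$ gives
$$
|\{z\in D_K:u(z)\ge-s\}|\ge|\{(1+1/K)\phi<s-1/K\}| .
$$
The right-hand side is continuous in $s$, so the same bound holds for the set $\{u>-s\}$. The layer cake formula gives \eqref{IK}. The convergence $I_K\to I$ is clear.
\end{proof}

\subsection{The upper bound}
If $m=0$, then $I$ and $\cR$ do not depend on $\beta$ and $\mu$, and we take $(\beta,\mu)=(2,\infty)$. By Theorem \ref{tred} and Lemma \ref{lscalar}, it suffices to estimate $\cN^0_W(\lambda)$, where $W_\omega=\sum\lambda_\xi w_0(\cdot-\xi)$ and
$$
w_0(x)=ce^{-\mu|x|^\beta}\one_{\{|x|>R_0\}}\quad(\mu<\infty),\qquad w_0(x)=c\one_{\{|x|<r\}}\quad(\mu=\infty),
$$
with $r<1/2$. In the first case we have increased $\mu$ slightly. In the second we have translated $w_0$, which does not change $\cN^0_W$. Put $\chi=\one_{(-\infty,\lambda)}(T_W)P$ and $\ell=t^{1/4}$.

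\begin{pr}\label{pbad}
Let $\delta\in(0,I)$. For small $\lambda$ there is a covariant random set $\cB\subset\R^d$ such that:

{\rm(a)} $\int_{\R^d\setminus\cB}|f|^2dx\le Ct^{-1}\|f\|^2$ for all $f\in\Ran\chi$;

{\rm(b)} the event $(z,\eta)\in\cB$ depends only on the $\lambda_\xi$ with $|\xi''-\eta|_\infty<\ell/2$;

{\rm(c)} $\PP(x\in\cB)\le q:=\exp\big(-(I-\delta)\,\ell^n\,t^{2m/\beta}\,\Phi(t)\big)$ for all $x$.
\end{pr}

\begin{proof}
\emph{The case $\beta<2$.} Let $\cB$ be the set of $x=(z,\eta)$ with
$$
\sum_{|\xi''-\eta|_\infty<\ell/2}\lambda_\xi w_0(x-\xi)<t\lambda .
$$
Properties (a) and (b) are immediate. If $x\in\cB$, then every site in this sum with $|x-\xi|>R_0$ satisfies $\lambda_\xi\le\exp(-t+\phi(\xi'-z)+o(t))$, because $\ell^\beta=o(t)$. Independence and {\bf A$_2$} give (c).

\smallskip
\emph{The case $\beta=2$. Step 1: a plurisubharmonic quantity.} For $g\in\cF$ put
$$
G_g=|g|^2\quad(\mu=\infty),\qquad G_g=e^{-\mu|\cdot|^2}*|g|^2\quad(\mu<\infty).
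$$
Let $U=\sum_\xi\lambda_\xi\one_{B(\xi,r)}$, where $B(\xi,r)$ is the ball in $\R^d$. After one more slight increase of $\mu$ in the definitions of $G_g$ and $\phi$, we have
\begin{equation}\label{UG}
\int U(x)\,G_{f(\cdot,\eta)}(z)\,dx\le C\int W_\omega|f|^2dx,\qquad f\in\cF\otimes L^2(\R^n).
\end{equation}
For $\mu=\infty$ this is clear. For $\mu<\infty$, the function $w_0$ dominates a multiple of the convolution in $z$ of $\one_{B(0,r)}$ with $e^{-\mu|z|^2}\one_{\{|z|>R_0+1\}}$. The last cut-off may be dropped at the cost of a constant. Indeed, the spherical means of $|g|^2e^{\phi_B}$ increase with the radius, so
$$
\int_{|z|<R}|g|^2dz\le C_R\int_{R<|z|<R+1}|g|^2dz .
$$
By magnetic translation the same holds around any center.

For $g\ne0$, the function $\ln G_g+\phi$ is plurisubharmonic. For $\mu=\infty$ this holds because $\mathsf g=ge^{\phi_B/2}$ is entire. For $\mu<\infty$, \eqref{square} gives
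$$
G_g(z)e^{\phi(z)}=\int|\mathsf g(\vartheta_1z_1+\zeta_1,\dots,\vartheta_mz_m+\zeta_m)|^2\,e^{-\sum(\mu+b_k/2)|\zeta_k|^2}d\zeta .
$$
This is the squared norm of a holomorphic function with values in a Hilbert space, so its logarithm is plurisubharmonic.

Put $A_g=\langle\cdot\rangle^{-2m-1}*|g|^2$. The sub-mean value property and magnetic translations give $|g(z)|^2\le C\int_{|z'-z|<1}|g|^2dz'$. Hence
\begin{equation}\label{Gb}
c|g(z)|^2\le G_g(z)\le C\langle z-z_0\rangle^{2m+1}A_g(z_0),\qquad z,z_0\in\C^m .
\end{equation}

\smallskip
\emph{Step 2: the set $\cB$.} Fix $K$ with $I_K>I-\delta/2$. For $x_0=(z_0,\eta_0)$ let
$$
\cW(x_0)=\{(z,\eta):\ \phi(z-z_0)<Kt,\ |\eta-\eta_0|_\infty<\ell/2-1\}.
$$
We declare that $x_0\notin\cB$ if and only if
\begin{equation}\label{good}
|g(z_0)|^2\le\frac1{\lambda t^{d+1}}\int_{\cW(x_0)}U(x)G_g(z)\,dx+\frac1tA_g(z_0)\quad\text{for all }g\in\cF .
\end{equation}
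It suffices to test a countable dense set of $g$, so $\cB$ is measurable. It is covariant and satisfies (b).

Let $f\in\Ran\chi$. Apply \eqref{good} to $g=f(\cdot,\eta_0)$ and integrate over $x_0\notin\cB$. The last term contributes at most $Ct^{-1}\|f\|^2$. In the other term write $x_0=x+(\zeta',\zeta)$ with $(\zeta',\zeta)\in\cW(0)$. We use
$$
G_{g_1}\le2G_{g_2}+2G_{g_1-g_2},\qquad\int G_g\,dz=C\|g\|^2,\qquad U\le C,
$$
together with $\|f(\cdot,\cdot+\zeta)-f\|\le|\zeta|\,\|\nabla_\eta f\|$ and \eqref{UG}. This gives
$$
\int U(x)\,G_{f(\cdot,\eta+\zeta)}(z)\,dx\le C\int W_\omega|f|^2dx+C\ell^2\|\nabla_\eta f\|^2\le C\ell^2\lambda\|f\|^2 .
$$
Since $\ell^2|\cW(0)|\le Ct^{m+n/4+1/2}\le Ct^d$, property (a) follows.

\smallskip
\emph{Step 3: finitely many profiles.} Fix a small $\eps>0$. By Lemma \ref{lpsh} there are finitely many continuous functions $u_i\le0$ on $\overline{D_K}$ with the following property. For each $u\in\cU_K$ there is an $i$ such that
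\begin{equation}\label{net}
|\{z\in D_K:|u(z)-u_i(z)|>1/K\}|\le\eps .
\end{equation}
Discard those $u_i$ that are not used. Put $\sigma_i=1+u_i-1/K\le1$. Then \eqref{IK} gives
\begin{equation}\label{sig}
\int_{D_K}(\sigma_i)_+^\gamma\,dz\ge I_K-\eps .
\end{equation}

Suppose that $x_0\in\cB$. Then there is $g\in\cF$ with
$$
|g(z_0)|=1,\qquad A_g(z_0)<t,\qquad\int_{\cW(x_0)}UG_g\,dx<\lambda t^{d+1}.
$$
Put
$$
u(z)=\frac1t\ln G_g(z_0+\sqrt t\,z)-\frac1{2K}.
$$
The difference $\phi(z_0+\sqrt t\,z)-t\phi(z)$ is pluriharmonic, so $u+\phi$ is plurisubharmonic. By \eqref{Gb}, $u\in\cU_K$ once $t$ exceeds a non-random bound. Choose $i$ as in \eqref{net}.

Let $S$ be the set of sites with $B(\xi,r)\subset\cW(x_0)$, and write $\hat z=(z-z_0)/\sqrt t$. Call $\xi\in S$ \emph{exceptional} if $|u(\hat z)-u_i(\hat z)|>1/K$ on at least half of $B(\xi,r)$. The balls are disjoint. So by \eqref{net} there are at most $C\eps t^m\ell^n$ exceptional sites, with $C$ independent of $\eps$. For every other $\xi\in S$, the uniform continuity of $u_i$ gives
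$$
\int_{B(\xi,r)}G_g\,dx\ge c\exp\Big(t\Big(u_i(\hat\xi')-\frac1{2K}-o(1)\Big)\Big).
$$
The product of the left-hand side with $\lambda_\xi$ is less than $\lambda t^{d+1}$. Hence, for small $\lambda$,
\begin{equation}\label{small}
\lambda_\xi\le\exp\big(-t\sigma_i(\hat\xi')\big)\quad\text{for all non-exceptional }\xi\in S .
\end{equation}

\smallskip
\emph{Step 4: the probability.} Since $\#S\le Ct^m\ell^n$, there are at most $\exp(C\eps|\ln\eps|\,t^m\ell^n)$ possible sets of exceptional sites. For fixed $i$ and a fixed exceptional set, \eqref{small} has probability at most
$$
\exp\Big(-\sum_{\xi\in S}\Phi\big(t\sigma_i(\hat\xi')\big)+C\eps\,t^m\ell^n\Phi(t)\Big).
$$
By {\bf A$_2$} and \eqref{sig}, the sum is at least $(I_K-\eps-o(1))\,t^m\ell^n\Phi(t)$. The number of indices $i$ does not depend on $t$, and $\Phi(t)\ge c>0$. For $\eps$ small enough, the union bound gives (c).
\end{proof}

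\begin{proof}[Proof of Theorem \ref{tmain} {\rm(i)}]
Put $Y_\omega=\sqrt t\,\lambda\one_{\R^d\setminus\cB}$. By (a), Lemma \ref{lup} applies with $(1+\delta)\lambda$ in place of $\lambda$. Thus
$$
\cN^0_W(\lambda)\le C\sup_x\PP\big(\mathsf e(x)<(1+\delta)^2\lambda\big).
$$
If $n=0$, this event implies $x\in\cB$, and (c) gives the result.

Let $n\ge1$, $x=(z,\eta)$, and let $Q$ be the cube in the definition of $\mathsf e(x)$. Put $y=|\{\eta'\in Q:(z,\eta')\in\cB\}|$. Let $\mathcal O\subset\R^n$ be a ball of volume $(1+\delta)^{-2n}\vn$. If $y\le|\mathcal O|L^n$, then Schwarz symmetrization and scaling give
$$
\mathsf e(x)\ge\lambda\inf\sigma\big(-\Delta+\sqrt t\,\one_{\R^n\setminus\mathcal O}\big).
$$
As $t\to\infty$, the infimum tends to the lowest Dirichlet eigenvalue of $\mathcal O$, which is $(1+\delta)^4$. So for small $\lambda$ our event implies $y>|\mathcal O|L^n$.

Cover $Q$ by $k\le C(L/\ell)^n$ cubes $\eta_i+[0,\ell)^n$ of a grid. Then $y/\ell^n$ is at most the mean over $\zeta\in[0,\ell)^n$ of $\sum_i\one_\cB(z,\eta_i+\zeta)$. For fixed $\zeta$ the summands are independent by (b), and $\EE\,q^{-\one_\cB(z,\eta_i+\zeta)}\le2$ by (c). Jensen's inequality gives $\EE\,q^{-y/\ell^n}\le2^k$. Hence
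$$
\ln\PP(y>|\mathcal O|L^n)\le k\ln2-(1+\delta)^{-2n}\vn(I-\delta)\,\cR(\lambda).
$$
Since $k=o(L^n)=o(\cR(\lambda))$, it remains to let $\delta\to0$.
\end{proof}

\section{Lifshits tails for power-like single-site potentials}\label{s6}

Let $m\ge1$, $\varkappa>d$ and $\mu\in(0,\infty)$. Put
$$
R=\lambda^{-1/(\varkappa-d)},\qquad R'=\max\{R,L\},\qquad N=R^{2m}(R')^n,\qquad\Psi(s)=-\ln\EE e^{-s\lambda_0}.
$$
The function $\Psi$ is increasing and concave, and $\Psi(s)\le\min\{s\,\EE\lambda_0,\,1+\Phi(\ln s)\}$. Let $\mathfrak H$ be the set of real, compactly supported $h\in{\rm H}^1(\R^n)$ with $\|h\|=1$ and $\|\nabla h\|\le1$. For $x=(z,\eta)$ define
$$
p_h(x)=\mu\begin{cases}|x|^{-\varkappa}&\text{if }n=0\text{ or }\varkappa<d+2,\\
\int|(z,\eta-\eta')|^{-\varkappa}h(\eta')^2d\eta'&\text{if }n\ge1,\ \varkappa=d+2,\\
h(\eta)^2\int|(z,\eta')|^{-\varkappa}d\eta'&\text{if }n\ge1,\ \varkappa>d+2,\end{cases}
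$$
and
\begin{equation}\label{cc}
\mathfrak c=\inf_{h\in\mathfrak H}\,\sup_{\sigma\ge0}\Big\{\int_{\R^d}\Psi(\sigma p_h)\,dx-\sigma(1-\|\nabla h\|^2)\Big\}.
\end{equation}
In the first case, with $\theta=d/\varkappa$, this reduces to
$$
\mathfrak c=(1-\theta)\,\theta^{\theta/(1-\theta)}\Big(\int_{\R^d}\Psi(\mu|x|^{-\varkappa})\,dx\Big)^{1/(1-\theta)} .
$$
Formula \eqref{cc} is a scaled form of the heuristic optimal-fluctuation formula mentioned in \cite{lw}.

\begin{theorem}\label{tpow}
Let $m\ge1$, let $V_\omega$ be of alloy type, and let $E_*$ be an admissible edge. Then $0<\mathfrak c<\infty$, and:

{\rm(i)} if $\liminf_{|x|\to\infty}|x|^\varkappa\uw(x)\ge\mu$, then $\limsup_{\lambda\downarrow0}N^{-1}\ln\cD(\lambda)\le-\mathfrak c$;

{\rm(ii)} if $\limsup_{|x|\to\infty}|x|^\varkappa\ow(x)\le\mu$, then $\liminf_{\lambda\downarrow0}N^{-1}\ln\cD(\lambda)\ge-\mathfrak c$.
\end{theorem}

\begin{proof}
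\emph{Step 1: the constant.} In all cases $\int p_h\,d\eta=c|z|^{n-\varkappa}$, with $c$ independent of $h$. The function $p_h$ is integrable outside a bounded set, and $\Psi(s)\le C_\theta s^\theta$ for every $\theta\in(0,1)$. H\"older's inequality in $\eta$, with small $\theta$, gives $\int\Psi(p_h)\,dx<\infty$. By dominated convergence, $\int\Psi(\sigma p_h)\,dx=o(\sigma)$ as $\sigma\to\infty$. So the supremum in \eqref{cc} is finite if $\|\nabla h\|<1$. It is infinite if $\|\nabla h\|=1$.

Choose $\eps$ so small that $\EE\lambda_0\int_{|z|>\eps}p_h\,dx\ge2$. By Sobolev's inequality there is $r\in(1,2]$ such that $\int_{|z|>\eps}p_h^r\,dx$ is bounded on $\mathfrak H$. Since $\Psi(s)\ge s\,\EE\lambda_0-Cs^r$, the expression in braces in \eqref{cc} is at least $\sigma-C\sigma^r$. Hence $\mathfrak c>0$.

\smallskip
\emph{Step 2: a Laplace transform.} For $h\in\mathfrak H$ and $\eps>0$ put
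$$
Z_\eps(h)=\sum_{|\xi'|>\eps R}\lambda_\xi\pi(\xi),\qquad\pi(x)=\frac\mu\lambda\int|x-(0,L\eta')|^{-\varkappa}h(\eta')^2d\eta' .
$$
Since $\lambda=R^{d-\varkappa}$, we have
$$
N\pi(Rz,R'\eta)=\mu\Big(\frac{R'}R\Big)^n\int\Big|\Big(z,\frac{R'\eta-L\eta'}R\Big)\Big|^{-\varkappa}h(\eta')^2d\eta' .
$$
This converges to $p_h$ in $L^1(\{|z|>\eps\})$. For $n\ge1$, the three cases correspond to $L\ll R$, $L=R$ and $L\gg R$. On the unit cell of each site in the sum, $\pi$ varies by a factor $1+O(1/R)$, and $\Psi$ is Lipschitz. Therefore
\begin{equation}\label{lap}
\lim_{\lambda\downarrow0}\frac1N\ln\EE\,e^{-\sigma NZ_\eps(h)}=-\int_{|z|>\eps}\Psi(\sigma p_h)\,dx,\qquad\sigma\ge0 .
\end{equation}
Also, almost surely,
\begin{equation}\label{lip}
|Z_\eps(h)-Z_\eps(\tilde h)|\le C\eps^{d-\varkappa}\|h^2-\tilde h^2\|_{L^1}.
\end{equation}
Both statements hold uniformly for all translates of the lattice.

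\smallskip
\emph{Step 3: proof of {\rm(i)}.} Fix $\delta\in(0,1)$, and let $V'\le V$ be the alloy-type potential built from $v\one_{\{|x|>R_0\}}$. Since $\nu_V\le\nu_{V'}\le\nu_0$, the edge is admissible for $V'$, and $\cD$ does not decrease when $V$ is replaced by $V'$. For large $R_0$, the norm of $V'$ is so small that Theorem \ref{tred} applies to it with $s_1=1-\delta$. We may also assume that $\uw\ge(1-\delta)\mu|x|^{-\varkappa}$ for $|x|>R_0$. Apply Lemma \ref{lup} with $(1-\delta)\lambda$ in place of $\lambda$, and with
$$
Y_\omega(x)=\mu\sum_{|x-\xi|>R_0}\lambda_\xi|x-\xi|^{-\varkappa}.
$$
We get
$$
\cD((1-\delta)^3\lambda)\le C\sup_x\PP(\mathsf e(x)<\lambda).
$$
As $N$ is a power of $\lambda$, it suffices to bound this probability by $Ce^{-\mathfrak c'N}$ for every $\mathfrak c'<\mathfrak c$. Translating the lattice, we may take $x=0$.

Let $\mathfrak K$ be the set of $h\in\mathfrak H$ supported in the closure of the cube of Lemma \ref{lup}, scaled by $1/L$. It is compact in $L^2$. If $\mathsf e(0)<\lambda$, the rescaled ground state $\tilde h\in\mathfrak K$ satisfies
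\begin{equation}\label{ev}
\|\nabla\tilde h\|^2+Z_\eps(\tilde h)<1\quad\text{whenever }\eps R>R_0 .
\end{equation}
For each $h\in\mathfrak K$, by \eqref{cc} and monotone convergence, there are $\sigma,\eps,\delta'>0$ with
$$
\int_{|z|>\eps}\Psi(\sigma p_h)\,dx-\sigma(1-\|\nabla h\|^2+\delta')>\mathfrak c' .
$$
The Dirichlet integral is lower semicontinuous in $L^2$. So, by \eqref{lip}, there is an $L^2$-neighborhood of $h$, independent of $\lambda$, in which \eqref{ev} implies $Z_\eps(h)<1-\|\nabla h\|^2+\delta'$. By \eqref{lap} and the exponential Chebyshev inequality, the latter event has probability at most $e^{-\mathfrak c'N}$ for small $\lambda$. Finitely many such neighborhoods cover $\mathfrak K$, which proves (i).

\smallskip
\emph{Step 4: proof of {\rm(ii)}.} Fix $h\in\mathfrak H$ and $s$ with $0<s<1-\|\nabla h\|^2$. Let $h$ be supported in $\{|\eta|\le K-1\}$, and use the function \eqref{trial}. The Gaussian decay of $\varphi$ gives $p_\xi\le(1+o(1))\lambda\pi(\xi)$, uniformly for $|\xi'|>\eps R$. For all $\xi$ it gives
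$$
p_\xi\le C\int\langle\xi-(0,L\eta)\rangle^{-\varkappa}h(\eta)^2d\eta .
$$
Consider the independent events
$$
\Omega_1:\ \lambda_\xi\le(\langle\xi'\rangle/R)^{\varkappa-n}\ \text{ if }|\xi'|\le\eps R,\ |\xi''|\le KR';\qquad\Omega_2:\ Z_\eps(h)<s .
$$
On $\Omega_1$, the sites occurring in its definition contribute at most $CR^{n-\varkappa}(\eps R)^{2m}=C\eps^{2m}\lambda$ to $\sum\lambda_\xi p_\xi$. The same bound holds for the sites with $|\xi'|\le\eps R$ and $|\xi''|>KR'$, since $\xi''$ is then at distance at least $R$ from the support of $h(\cdot/L)$. So on $\Omega_1\cap\Omega_2$,
$$
\langle V_\omega f_h,f_h\rangle\le(s+C\eps^{2m}+o(1))\lambda .
$$
The term $\|V_\omega f_h\|^2$ occurs in \eqref{qf} only if $n=0$. In that case {\bf A$_1$} gives $\sup_{|x|\le\sqrt R}\|V_\omega(x)\|=o(1)$ on $\Omega_1$, while $\int_{|x|>\sqrt R}\|f_h(x)\|^2dx=o(\lambda)$. Hence this term is $o(\lambda)$ on $\Omega_1\cap\Omega_2$. For small $\eps$ and $\delta$ we conclude that $\mathfrak q_\omega(f_h)\le(1-\delta)\lambda$ there.

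The polynomial bound on $\Phi$ gives
$$
-\ln\PP(\Omega_1)\le CN\int_{|z|<2\eps}(1+|\ln|z||)^{\gamma+1}dz .
$$
The integral in \eqref{lap} is differentiable in $\sigma\ge0$, and its derivative tends to $0$ as $\sigma\to\infty$. If $s$ exceeds the derivative at $0$, which is $\lim\EE Z_\eps(h)$, then $\PP(\Omega_2)$ is bounded below by Markov's inequality. Otherwise, exponential tilting applies, as in the lower bound of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz}. In both cases
$$
\liminf_{\lambda\downarrow0}\frac1N\ln\PP(\Omega_2)\ge-\sup_{\sigma\ge0}\Big\{\int_{\R^d}\Psi(\sigma p_h)\,dx-\sigma s\Big\}.
$$
The supremum is a finite convex function of $s>0$, hence continuous. Apply Lemma \ref{llow}, let $\eps\to0$ and $s\uparrow1-\|\nabla h\|^2$, and take the infimum over $h$.
\end{proof}

\section{Applications}\label{s7}

\subsection{Surface Lifshits tails}
Assume that the law of $\lambda_0$ has support $[0,E_0]$, and that $\PP(\lambda_0\le E)\asymp E^\kappa$. By Proposition \ref{pedge}, our theorems hold at all lower band edges below $\cE$. For $(\beta,\mu)=(2,\infty)$ we have $I=(2\pi)^m/((m+1)!\,b_1\cdots b_m)$, and Theorem \ref{tmain} gives \eqref{typical}.

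The non-degeneracy needed there is that $\uw$ has a positive lower bound on a ball. This holds if $H_\parallel$ is a Schr\"odinger operator with a locally bounded potential, and $v(x)$ is multiplication by a function $v(x,y)$ with a positive lower bound on some open set. Indeed, by locality and unique continuation, the $\psi_j$ are linearly independent on every open set.

The leading example of \cite{kr} has $d=2$ and field $b>0$. There we obtain the following.

\begin{cor}\label{c2d}
Let $d=2$, $m=1$, and let $\lambda_0$ be as above. Let $E_*=E_j+2bq<\cE$, $q\in\Z_+$, be a lower band edge. Under the assumptions of both parts of Theorem \ref{tmain},
$$
\ln\big(\nu_V(E_*+\lambda)-\nu_V(E_*)\big)\sim-\pi\kappa\begin{cases}
\dfrac{\beta}{\beta+2}\,\mu^{-2/\beta}\,|\ln\lambda|^{1+2/\beta}&\text{if }\beta<2,\\[8pt]
\Big(\dfrac1b+\dfrac1{2\mu}\Big)|\ln\lambda|^2&\text{if }\beta=2,\ \mu\le\infty .\end{cases}
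$$
If instead $|x|^\varkappa\uw(x)$ and $|x|^\varkappa\ow(x)$ both tend to $\mu\in(0,\infty)$, with $\varkappa>2$, then the left-hand side is asymptotic to $-\mathfrak c\,\lambda^{-2/(\varkappa-2)}$.
\end{cor}

\emph{Remark}: Under the two-sided bounds on $w_j$ assumed in \cite[Theorem 5.1]{kr}, parts (i) and (ii) of our theorems apply with different values of $\mu$. They then determine $\ln\cD(\lambda)$ up to a constant factor. In the scalar case, Corollary \ref{c2d} sharpens the double logarithmic asymptotics at the Landau levels in \cite{klr,kl}.

\subsection{Poisson impurities}
Let $\{x_i\}$ be a Poisson process of intensity $\varrho$ in $\R^d$. Let $u\ge0$ be bounded and measurable, with a positive lower bound on some ball. Assume that $|x|^{-\beta}\ln u(x)\to-\mu$ as $|x|\to\infty$, with $(\beta,\mu)$ as in Section \ref{s5}. Put $V_\omega=\sum_iu(\cdot-x_i)$, and let $\cN(\lambda)=\tr\one_{(-\infty,\lambda)}(H_\perp+V_\omega)$ be the IDS.

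\begin{cor}\label{cpoi}
For every $d$ and $B$,
$$
\ln\cN(\lambda)\sim-\varrho\,\vn\,|\{\phi<1\}|\,\lambda^{-n/2}\,|\ln\lambda|^{2m/\beta},\qquad\lambda\downarrow0 .
$$
In particular, for $d=3$, field strength $b>0$, $\beta=2$ and $\mu\in(0,\infty]$,
$$
\ln\cN(\lambda)\sim-\pi^2\varrho\Big(\frac2b+\frac1\mu\Big)\lambda^{-1/2}|\ln\lambda| .
$$
\end{cor}

For $\mu=\infty$ the last formula is \eqref{lw}. For $\mu<\infty$ it is the conjecture stated after (16) in \cite{lw}. For $d=2$ we recover the corresponding results of \cite{e1,hlw,e2}.

\begin{proof}
For $\eps>0$, let $n_\xi$ be the number of points in $\eps(\xi+C_1)$. Let $u_-(x)$ and $u_+(x)$ be the infimum and the supremum of $u(x-x')$ over $x'\in\eps C_1$. Almost surely,
$$
\sum_\xi\min\{n_\xi,1\}\,u_-(x-\eps\xi)\le V_\omega(x)\le\sum_\xi n_\xi\,u_+(x-\eps\xi).
$$
For small $\eps$, the functions $u_\pm$ satisfy the assumptions of Theorem \ref{tmain} with the same $\beta$ and $\mu$. For both families of couplings, $\Phi(t)=\varrho\eps^d$ for $t>0$, so $\gamma=0$. A dilation shows that on the lattice $\eps\Z^d$ the theorem holds with $\eps^{-d}I$ in place of $I$.

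By Lemma \ref{lmm}(ii), the IDS is monotone in the potential. So part (i) of the theorem, applied to the minorant, gives the upper bound. The couplings of the majorant are unbounded. However, at $E_*=E_1$, the proofs of Lemma \ref{llow} and of part (ii) use only $\EE\lambda_0<\infty$ in place of boundedness. They give the matching lower bound.
\end{proof}

\end{document}
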